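# Density of states of thick disordered quantum wires and the third Painlevé equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the density of states of a disordered quantum wire in the limit of infinitely many channels, over the whole crossover from the singularity at zero energy to the diffusive regime, for the three chiral and four Bogoliubov–de Gennes classes. Five classes are described by a single function, the Painlevé III transcendent of the two-dimensional Ising model, and the other two by Bessel functions. Convergence is proved, with an error $O(1/N)$ for $N$ channels. The even–odd effect of the chiral classes survives the limit and decays at high energy as a stretched exponential.

## I. Introduction

A chiral or Bogoliubov–de Gennes (BdG) symmetry makes the density of states (DOS) $\nu(\varepsilon)$ of a disordered wire singular at $\varepsilon=0$. The width of the singularity is $1/\tau$, where $\tau$ is the diffusion time across a localization length. In a thick wire, with $N\gg1$ channels, the DOS should become a universal function of $\varepsilon\tau$. This function connects the strongly localized or critical regime at low energy to the weakly localized regime at high energy.

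Titov, Brouwer, Furusaki, and Mudry [1] reduced the DOS of an infinitely long wire to the integral

$$Z_N(a)=\int dx_1\cdots dx_N\,|J|\,e^{-a\sum_j\cosh 2x_j}.\tag{1}$$

In the chiral classes $x_j\in\mathbb R$ and $J=\prod_{k<j}\sinh^{m_o}(x_j-x_k)$. In the BdG classes $x_j>0$ and $J=\prod_j\sinh^{m_l}(2x_j)\prod_{k<j}\prod_\pm\sinh^{m_o}(x_j\pm x_k)$. The root multiplicities $m_o,m_l$ are listed in Table I. Their main result is

$$\nu(\varepsilon)=\nu_0\,{\rm Re}\,g_N(-i\varepsilon\tau),\qquad g_N(s)=-\frac1N\,\partial_a a\,\partial_a\ln Z_N\Big|_{a=s/N}.\tag{2}$$

Here $\nu_0$ is the DOS far from zero energy, and $\tau=N\gamma\ell/v_F$, with $\ell$ the mean free path, $v_F$ the Fermi velocity, and $\gamma$ the class-dependent constant of order $N$ defined in Ref. [1]. Equation (2) is our only physical input. We inherit its assumptions: a pure Cartan class and, for chiral wires, a nonuniversality parameter equal to one.

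Reference [1] evaluates $Z_N$ as a determinant or Pfaffian whose size grows with $N$, and extracts the asymptotes for $\varepsilon\tau\ll1$. As far as we know, other work is also confined to fixed $N$ or to the two ends of the energy range. The low-energy laws have been obtained from scaling equations [2], from superspin Hamiltonians [3,4], and from the sigma model of class AIII [5]. Reference [5] also found that the perturbative corrections to the DOS vanish through three loops. Grabsch and Texier [6] extended the fixed-$N$ solution to a nonzero mean mass, and exact finite-$N$ formulas were recently found for white-noise Schrödinger wires of the standard classes [7].

In this paper we determine the thick-wire DOS at all $\varepsilon\tau$ for all seven classes. The answer involves the Ising transcendent [8,9]

$$\eta(\theta)=\frac{\det(1-\mathcal K_\theta)}{\det(1+\mathcal K_\theta)},\qquad \mathcal K_\theta(u,v)=\frac{e^{-\theta(\cosh u+\cosh v)}}{2\pi\cosh[(u-v)/2]},\tag{3}$$

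where $\mathcal K_\theta$ acts on $L^2(\mathbb R)$. We use two published properties of $\eta$ [8,9]. First, it solves the Painlevé III equation

$$\Delta\ln\eta=\eta^2-\eta^{-2},\qquad \Delta=\partial_\theta^2+\theta^{-1}\partial_\theta .\tag{4}$$

Second, with $L=-\ln(\theta/4)-\gamma_E$ and $\gamma_E$ Euler's constant, its behavior for $\theta\to0^+$ is

$$\eta=\theta L+\frac{\theta^5}{128}(8L^3+8L^2+4L+1)+O(\theta^9L^5).\tag{5}$$

This expansion carries over to $|\arg\theta|\le\pi/4$ by integrating Eq. (4) along arcs of constant $|\theta|$, which have bounded length in the variable $\ln\theta$. Since $\|\mathcal K_\theta\|\le e^{-2{\rm Re}\,\theta}$, the function $\eta$ is analytic and has no zeros for ${\rm Re}\,\theta>0$. Expanding Eq. (3) in traces gives, at large ${\rm Re}\,\theta$,

$$\ln\eta=-\tfrac2\pi K_0(2\theta)+O(e^{-6{\rm Re}\,\theta}).\tag{6}$$

We write $\eta_m=\eta$ for even $m$ and $\eta_m=1/\eta$ for odd $m$. We further define $\Omega(\theta)=\int_0^\theta\eta\,d\theta$, and set $T_N=\tanh(\Omega/2)$ for even $N$ and $T_N=\coth(\Omega/2)$ for odd $N$.

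Our result is that, with $g$ given in Table I,

$$g_N(s)=g(s)+O(1/N),\tag{7}$$

uniformly for $s=-i\varepsilon\tau$ with $\varepsilon\tau$ in any compact subset of $(0,\infty)$.

**Table I.** The thick-wire DOS is $\nu_0\,{\rm Re}\,g$ at $s=-i\varepsilon\tau$. Primes on $\eta$ denote $\partial_\theta$. In the chiral classes $g$ depends on $N$ only through its parity.

| class | $m_o$ | $m_l$ | $\theta$ | $g$ |
|---|---|---|---|---|
| AIII | 2 | 0 | $2\sqrt s$ | $\eta_N^2$ |
| BDI | 1 | 0 | $2\sqrt{2s}$ | $\eta_N^2+\eta_N'+\eta_N/\theta$ |
| CII | 4 | 0 | $2\sqrt{2s}$ | $\frac12\eta^2(1+T_N^2)-(\eta'+\eta/\theta)T_N$ |
| CI | 2 | 2 | $2\sqrt{2s}$ | $\eta_1^2-\eta_1'-\eta_1/\theta$ |
| DIII | 2 | 0 | $2\sqrt{2s}$ | $\eta_1^2+\eta_1'+\eta_1/\theta$ |
| C | 4 | 3 | $2\sqrt s$ | $I_1^2(\theta)/I_0^2(\theta)$ |
| D | 1 | 0 | $2\sqrt s$ | $K_1^2(\theta)/K_0^2(\theta)$ |

Several ingredients have precedents. The identities at the start of Sec. II are noncompact versions of those of the unitary one-matrix model [10,11], and we rederive them. Painlevé equations are known to govern hard-edge limits of related Hankel determinants [12] and large-order limits of rational Painlevé III solutions [13]. The form of the answer for BDI and CII was suggested by the $c=-2$ tau functions of Ref. [14], and our treatment of BDI by the even–odd decomposition of Ref. [15]. The new steps are the identification of the transcendent, the control of the limit at real energies, and the passage to $m_o=1,4$.

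## II. Mapping to the Painlevé transcendent

Let $a>0$, $w(x)=e^{-a\cosh2x}$, and $\langle f,h\rangle=\int fh\,w\,dx$. Let $\mathcal V_m$ be the span of $e^{jx}$ with $j=-m+1,-m+3,\dots,m-1$. Its even and odd parts, in the bases $\cosh jx$ and $\sinh jx$, have Gram determinants $D_m^+$ and $D_m^-$. Andréief's identity gives

$$Z_N^{\rm AIII}\propto D_N^+D_N^-,\qquad Z_N^{\rm DIII}\propto D_{2N-1}^+,\qquad Z_N^{\rm CI}\propto D_{2N+1}^-,\tag{8}$$

where $\propto$ hides factors independent of $a$. The substitution $y=a(\cosh2x-1)$ gives $D_m^\pm\propto e^{-na}a^{-\lfloor m^2/4\rfloor}H_n^{p,q}(2a)$, with

$$H_n^{p,q}(z)=\int_0^\infty\prod_{j=1}^n dy_j\,y_j^p(y_j+z)^qe^{-y_j}\prod_{k<j}(y_j-y_k)^2 .\tag{9}$$

The exponents are $(p,q)=(\mp\frac12,\pm\frac12)$ for $D_{2n}^\pm$, and $p=q=\mp\frac12$ for $D^\pm_{2n\mp1}$.

We also need a rough estimate at fixed $N$. In all chiral classes,

$$Z_N=a^{-m_o\lfloor N^2/4\rfloor+o(1)},\qquad a\to0.\tag{10}$$

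For the upper bound, order the $x_j$ and use $|J|\le\exp(m_o\sum_j|N+1-2j||x_j|)$. For the lower bound, confine half of the $x_j$ to separated unit intervals near $\frac12\ln(1/a)$ and half to such intervals near $-\frac12\ln(1/a)$. If $N$ is odd, keep the remaining one near zero.

### A. Exact relations

Define $\Phi_m=e^{mx}+b_me^{(m-2)x}+\dots+r_me^{-mx}$ by orthogonality to $e^{jx}$, $j=-m+2,\dots,m$. It exists and is unique because the matrix of these conditions is the Gram matrix of $\mathcal V_m$. We put $\Phi_0=r_0=1$, $\Phi^*_m(x)=\Phi_m(-x)$, and $\kappa_m=\langle\Phi_m,e^{-mx}\rangle$. The Szegő recursion reads

$$\Phi_{m+1}=e^x\Phi_m+r_{m+1}e^{-x}\Phi_m^*,\qquad \kappa_{m+1}=(1-r_{m+1}^2)\kappa_m .\tag{11}$$

The functions $P_m^+=\cosh mx+\dots$ and $P_m^-=\sinh mx+\dots$ orthogonal to $\mathcal V_{m-1}$ satisfy

$$\Phi_m\pm\Phi_m^*=2(1\pm r_m)P_m^\pm,\qquad P_{m+1}^\pm=\tfrac12(e^x\Phi_m\pm e^{-x}\Phi_m^*).\tag{12}$$

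Pairing the first relation with $e^{mx}$ gives $2(r_m\pm1)\langle P_m^\pm,P_m^\pm\rangle=\kappa_m$. Moreover $Z_m^{\rm AIII}\propto\prod_{k<m}|\kappa_k|$, so no $\kappa_m$ vanishes. It follows that $r_m=(-1)^mR_m$ with $R_m>1$ for $m\ge1$. In class AIII, $R_m^2-1\propto Z_{m+1}Z_{m-1}/Z_m^2$, so Eq. (10) yields

$$R_m^2-1=a^{o(1)}\quad(m\text{ even}),\qquad R_m^2-1=a^{-2+o(1)}\quad(m\text{ odd}).\tag{13}$$

The dependence on $a$ is governed by

$$(2a\partial_a-\partial_x+m)\Phi_m=2a(1-r_m^2)e^{-x}\Phi_{m-1}=2ae^{-2x}(\Phi_m-r_m\Phi_m^*),\tag{14a}$$

$$(2a\partial_a+\partial_x-m)\Phi_m=-2ar_{m+1}(1-r_m^2)e^{-x}\Phi_{m-1}^*=-2ar_{m+1}(\Phi_m^*-r_m\Phi_m).\tag{14b}$$

The last equality in each line is Eq. (11). To prove the first, note that both sides contain only $e^{-mx},\dots,e^{(m-2)x}$, so it suffices to pair them with $e^{jx}$, $j=-m+2,\dots,m$. Differentiating the orthogonality conditions and integrating by parts, we find that the left sides give $2a\langle\Phi_m,e^{(j\mp2)x}\rangle$. This equals $2a\kappa_m\delta_{j,2-m}$ in Eq. (14a) and $-2ar_{m+1}\kappa_m\delta_{j,m}$ in Eq. (14b). The right sides give the same.

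The coefficients of $e^{-mx}$ and $e^{(m-2)x}$ in Eq. (14) yield

$$\partial_aR_m\pm\frac maR_m=\pm(R_m^2-1)R_{m\mp1},\tag{15}$$

$$\partial_a(ab_m)=-a(R_m^2-1),\qquad b_m=-\frac a2(R_m^2-1)(1+R_{m-1}R_{m+1}).\tag{16}$$

Finally, $-\partial_a\ln D_m^\pm$ is the trace of $\cosh2x$ compressed to the even or odd part of $\mathcal V_m$. We evaluate it in the basis $\cosh jx$ or $\sinh jx$, for $m\ge2$. The top element $j=m-1$ contributes $-\frac12(b_m\pm r_m)$, because $b_m\pm r_m$ is the subleading coefficient of $P_{m+1}^\pm$. The element $j=1$, present for even $m$, contributes $\pm\frac12$. Hence

$$\partial_a\ln D_m^\pm=\tfrac12(b_m\pm r_m)\mp\tfrac14[1+(-1)^m].\tag{17}$$

### B. The limit of large $m$

Put $R_m=\cosh\phi$ with $\phi>0$. We eliminate $R_{m-1}$ between Eq. (15) with the upper sign and the same equation with index $m-1$ and the lower sign. This gives

$$\partial_aa\,\partial_a\phi=a\sinh\phi\cosh\phi-\frac{m^2}{a}\frac{\cosh\phi}{\sinh^3\phi}.$$

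In the variable $\theta=2\sqrt{ma}$ one has $\partial_aa\,\partial_a=m\Delta$. Setting $e^\phi=(4m/\theta)e^\psi$, we obtain

$$\Delta\psi=(1-\zeta^2)e^{2\psi}-\frac{1+\zeta}{(1-\zeta)^3}e^{-2\psi},\qquad\zeta=e^{-2\phi}=\frac{\theta^2e^{-2\psi}}{16m^2}.\tag{18}$$

Since $0<\zeta<1$, the right side is smaller than $2\sinh2\psi$. On the other hand, $\ln\eta_m$ satisfies $\Delta\ln\eta_m=2\sinh(2\ln\eta_m)$. The difference $\delta=\psi-\ln\eta_m$ is therefore a concave function of $\ln\theta$ wherever it is negative.

At large $\theta$ we have $\delta>0$, because $\psi>\ln(\theta/4m)$. At small $\theta$ we have $\delta=o(|\ln\theta|)$, by Eqs. (5) and (13). Consider a maximal interval on which $\delta<0$. Its right end is finite, and $\delta=0$ there. Concavity excludes a left end at which $\delta=0$. If the interval reaches $\theta=0$, concavity forces $\delta$ to decrease at least linearly in $|\ln\theta|$, which is also excluded. Thus $\delta\ge0$ everywhere, and $R_m>(2m/\theta)\eta_m$.

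The difference of the two equations (15) is $R_m-R_m^{-1}=2m/[a(R_{m+1}+R_{m-1})]$. This turns the lower bounds on $R_{m\pm1}$ into an upper bound on $R_m$. With $f(\theta)=\theta/\eta_m(\theta)$ we find, for $m\ge2$,

$$\frac{2m}{f(\theta)}\le R_m\le\frac1{R_m}+\frac{4m}{f(\theta\sqrt{1+1/m})+f(\theta\sqrt{1-1/m})}.\tag{19}$$

On compact subsets of $\theta>0$ the two bounds agree to relative order $m^{-2}$, so $\delta=O(m^{-2})$. Equation (18) then gives $\Delta\delta=O(m^{-2})$, and hence $\partial_\theta\delta=O(m^{-2})$.

Equation (18) is an analytic perturbation of Eq. (4) of size $O(m^{-2})$, and $\ln\eta$ is analytic in the right half plane. Continuous dependence on the equation and on the initial data at $\theta=1$ thus extends the estimate to complex $\theta$:

$$R_m=\frac{2m}{\theta}\,\eta_m(\theta)\,[1+O(m^{-2})],\tag{20}$$

uniformly on compact subsets of ${\rm Re}\,\theta>0$. Real energies lie on the ray $\arg\theta=-\pi/4$, inside this domain. Cauchy's estimate allows us to differentiate Eq. (20) and the similar estimates below.

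Three consequences will be used. First, Eqs. (16), (17), and (20) give

$$-\frac2m\,\partial_aa\,\partial_a\ln D_m^\pm=\eta_m^2\mp(-1)^m\Big(\eta_m'+\frac{\eta_m}{\theta}\Big)+O(1/m).\tag{21}$$

Second, inserting Eq. (20) into the second of Eqs. (16) gives $ab_m=-m^2/2+O(1)$. With Eq. (17) this shows that, on the same compact sets,

$$z\,\partial_z\ln H_n^{p,q}(z)=O(1).\tag{22}$$

Third, $\theta\eta'/\eta$ is bounded near $\theta=0$ by Eqs. (4) and (5). Equation (19) therefore gives, uniformly for real $0<\theta\le2$,

$$\frac{2m}{\theta}\eta_m\le R_m\le1+\frac{2m}{\theta}\eta_m\,[1+O(1/m)].\tag{23}$$

## III. Calculation of the density of states

### A. Chiral classes

**Class AIII.** We set $m=N$ and add the two equations (21). By Eq. (8), $g_N=\eta_N^2+O(1/N)$ with $\theta=2\sqrt s$.

**Class BDI.** By de Bruijn's formula [16], $Z_N$ is the Pfaffian of the form $\iint{\rm sgn}(x'-x)f(x)h(x')\,w(x)w(x')\,dx\,dx'$ on $\mathcal V_N$. For odd $N$ the matrix is bordered by the integrals $\int fw\,dx$. The form pairs only even $f$ with odd $h$, and then equals four times the integral over $0<x<x'$. The Pfaffian is thus a determinant of size $n=\lceil N/2\rceil$.

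Put $y=4a\sinh^2x$ and $z=4a$, so that $w=e^{-a}e^{-y/2}$. The following changes of basis produce only powers of $a$.

For even $N$, the differentials $f\,dx$ span $y^{j-1/2}dy$ and the $h\,dx$ span $y^j(y+z)^{-1/2}dy$, with $0\le j<n$. We integrate over $x$ first. The resulting functions are spanned by $y^{k+1/2}e^{-y/2}$ with $0\le k\le n-2$, together with

$$\int_0^yt^{-1/2}e^{-t/2}dt=2y^{1/2}e^{-y/2}\int_0^{1/2}\frac{e^{\sigma y}\,d\sigma}{\sqrt{1-2\sigma}}.$$

For odd $N$, the $f\,dx$ span $y^{j-1/2}(y+z)^{-1/2}dy$ with $j<n$, and the $h\,dx$ span $y^kdy$ with $k\le n-2$. We integrate over $x'$ first and obtain the functions $y^ke^{-y/2}$. The border adds the function $1=e^{-y/2}e^{y/2}$.

In both cases, up to $e^{-Na}$ and a power of $a$, $Z_N$ is a mixture over $0\le\sigma\le\frac12$ of the determinants

$$\det\Big[\int_0^\infty y^{j}u_k(y)\,y^p(y+z)^{-1/2}e^{-y}dy\Big]_{j,k=0}^{n-1},\qquad (u_k)=(1,y,\dots,y^{n-2},e^{\sigma y}).$$

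Here $p=(-1)^N/2$, and the weights of the mixture are positive and independent of $z$.

The ratio of $\det[u_k(y_i)]$ to the Vandermonde determinant is a divided difference of $e^{\sigma y}$. By the Hermite–Genocchi formula it is proportional to $\sigma^{n-1}$ times the average of $\exp(\sigma\sum_j|v_j|^2y_j)$ over unit vectors $v\in\mathbb C^n$. Each determinant is therefore proportional to an integral over positive Hermitian $n\times n$ matrices,

$$\int dW\,(\det W)^p\det(z+W)^{-1/2}e^{-{\rm tr}\,W+\sigma W_{11}}.$$

We rescale the first row and column of $W$ by $(1-\sigma)^{-1/2}$. This removes $\sigma$ from the exponent and multiplies $\det(z+W)$ by $(1-\sigma zG_{11})/(1-\sigma)$, where $G=(z+W)^{-1}$. Hence, for some constant $k_N$,

$$Z_N\propto e^{-Na}a^{k_N}H_n^{p,-1/2}(z)\,Q(z),\qquad Q=\overline{\big\langle(1-\sigma zG_{11})^{-1/2}\big\rangle_z}.\tag{24}$$

The brackets denote the average with the weight of Eq. (9) and Haar-distributed eigenvectors. The bar denotes an average over $\sigma$ that does not depend on $z$.

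We now show that $Q=1+O(1/N)$. Let $z_0=1/n$, let $z/z_0$ lie in a compact subset of $|\arg z|\le3\pi/4$, $z\ne0$, and put $\Xi=\sum_jz_0/(z_0+y_j)$. Below, $C$ denotes constants independent of $n$.

Since $|z/(z+y)|\le\sqrt2$, we have $|\sigma zG_{11}|\le1/\sqrt2$. The eigenvector average of $|(1-\sigma zG_{11})^{-1/2}-1|$ is then at most $C\Xi/n$. In addition, $|\det(z+W)|^{-1/2}\le e^{C\Xi}\det(z_0+W)^{-1/2}$. Therefore, with $H=H_n^{p,-1/2}$,

$$|Q-1|\le\frac Cn\left|\frac{H(z_0)}{H(z)}\right|\langle e^{C\Xi}\rangle_{z_0}.$$

At $z_0$ the eigenvalues form a determinantal process with a positive kernel, so $\langle e^{C\Xi}\rangle\le\exp[(e^C-1)\langle\Xi\rangle]$. Both $\langle\Xi\rangle=-2z\partial_z\ln H|_{z_0}$ and the ratio $H(z_0)/H(z)$ are bounded by Eq. (22). This proves the claim.

Up to $O(1/N)$, we may thus replace $Z_N(a)$ in Eq. (2) by $D_N^-(2a)$ for even $N$ and by $D_N^+(2a)$ for odd $N$. Equation (21) gives the BDI entry of Table I.

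**Class CII.** Let $m=2N$. De Bruijn's formula now gives the Pfaffian of $\int(f\partial_xh-h\partial_xf)\,w\,dx=2\langle f,\mathcal Dh\rangle$ on $\mathcal V_m$, where $\mathcal D=\partial_x-a\sinh2x$. This operator exchanges even and odd functions.

For $l=1,3,\dots,m-1$ write $\mathcal DP_l^-=\sum_kM_{lk}P_k^+$. Then $M_{l,l+2}=-a/2$, and $M_{lk}=0$ for $k>l+2$. The Pfaffian is proportional to $D_m^+$ times the minor of $M$ that omits the last column, $k=m+1$.

Because $\sqrt w\,\mathcal Dh$ is a total derivative, $M$ annihilates the vector $A_k=\int\sqrt w\,P_k^+dx$. By Cramer's rule the minor equals $(a/2)^NA_{m+1}/A_1$, where $A_1=e^{-a/2}\sqrt{\pi/a}$. Thus

$$Z_N\propto e^{a/2}D_m^+\,U_N,\qquad U_N=a^{(m+1)/2}A_{m+1}.\tag{25}$$

Let $X=\int\sqrt w\,e^x\Phi_m\,dx=A_{m+1}$ and $Y=\int\sqrt w\,e^{-x}\Phi_m\,dx$. We multiply Eq. (14a) by $e^x\sqrt w$ and Eq. (14b) by $e^{-x}\sqrt w$, and integrate over $x$. This gives

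$$2a\partial_aX+(m+1)X=a(Y-2R_mX),$$

$$2a\partial_aY+(1-m)Y=2aR_{m+1}(X-R_mY)-aX.$$

With $V_N=a^{(m+1)/2}Y/2R_m$ and Eq. (15), these equations become

$$\partial_aU_N=R_m(V_N-U_N),\qquad\partial_aV_N=-\frac{R_{m+1}}{R_m}V_N+\frac{2R_{m+1}-1}{4R_m}U_N.\tag{26}$$

For $0<\theta\le1$, Eq. (23) gives $R_m\,da=[\eta+O(1/m)]\,d\theta$ and $R_{m+1}/R_m\le1+C\eta^{-2}$. Since $da=\theta\,d\theta/2m$ and $\int_0^1\theta\eta^{-2}d\theta<\infty$, the coefficients in the second equation have integrals of order $1/m$. In particular, $(U_N,V_N)$ has a nonzero limit at $a=0$.

This limit carries the parity effect. Equations (11) and (12) give $Y-R_mX=(R_m^2-1)(R_{m-1}-1)A_{m-1}$. By Eq. (13), it follows that $2V_N-U_N=a^{o(1)}U_{N-1}$. Equation (9) gives $D_m^+=a^{-N^2+o(1)}$, so Eqs. (10) and (25) imply $U_N=a^{1+o(1)}$ for every odd $N$. Hence $U_N(0)=0$ for odd $N$, and $U_N(0)=2V_N(0)$ for even $N$.

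Gronwall's inequality now shows that, up to $O(1/N)$, $V_N$ is constant and $\partial_\theta U_N=\eta\,(V_N-U_N)$. We obtain

$$U_N\propto1+(-1)^Ne^{-\Omega(\theta)}+O(1/N).\tag{27}$$

This holds first for $0<\theta\le1$. By Eqs. (20) and (26) it extends to compact subsets of ${\rm Re}\,\theta>0$.

The limit in Eq. (27) does not vanish at real energies. On the ray $\arg\theta=-\pi/4$ we have ${\rm Re}\,\eta^2\ge0$, because this is a limit of densities of states in class AIII. As $\eta$ has no zeros and tends to one at infinity, $|\arg\eta|\le\pi/4$ on the ray. The real part of $d\Omega/d|\theta|=e^{-i\pi/4}\eta$ is then nonnegative, real analytic, and not identically zero. Thus ${\rm Re}\,\Omega>0$.

Equations (21), (25), and (27) give

$$g=\eta^2-\eta'-\eta/\theta-2\Delta\ln[1+(-1)^Ne^{-\Omega}],\qquad\theta=2\sqrt{2s}.$$

Carrying out the derivatives, we arrive at the CII entry of Table I.

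### B. BdG classes

**Classes DIII and CI.** These entries follow from Eqs. (8) and (21) with $m=2N\mp1$, since then $\theta=2\sqrt{2s}\,[1+O(1/N)]$.

In the two remaining classes, standard identities evaluate $Z_N$ for every $N$. With $y=a(\cosh2x-1)$, it equals $e^{-Na}$ times a power of $a$ times a constant times $\langle\prod_j(y_j+2a)^p\rangle$. Here $p=(m_l-1)/2$, and the average is taken in the Laguerre ensemble with weight $\prod_jy_j^pe^{-y_j}\prod_{k<j}|y_j-y_k|^{m_o}$.

**Class C.** For $p=1$ and $m_o=4$, Aomoto's formula [17] gives $\langle y_1\cdots y_k\rangle=2^kN!/(N-k)!$. The average is therefore proportional to a Laguerre polynomial,

$$L_N(-a)=\sum_k\binom Nk\frac{a^k}{k!}=I_0(2\sqrt s)+O(1/N),\tag{28}$$

where the estimate is uniform for bounded $s$.

**Class D.** For $p=-\frac12$ and $m_o=1$, the $y_j$ are the eigenvalues of $BB^T$, where $B$ is a real $N\times N$ matrix with weight $e^{-{\rm tr}\,BB^T}$. We write $\det(2a+BB^T)^{-1/2}$ as a Gaussian integral over $v\in\mathbb R^N$ and use $\langle e^{-|B^Tv|^2}\rangle=(1+|v|^2)^{-N/2}$. With $|v|^2=Nt/2$, the average is proportional to

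$$\int_0^\infty\frac{dt}{t}\Big(1+\frac2{Nt}\Big)^{-N/2}e^{-st}=2K_0(2\sqrt s)+O(1/N).\tag{29}$$

For $s$ near the negative imaginary axis we rotate the contour to $\arg t=\pi/4$. On this contour, for $N\ge6$, the middle factor differs from $e^{-1/t}$ by at most $CN^{-1}|t|^{-2}(1+1/|t|)^{-3}$, which gives the stated error.

Neither $I_0$ nor $K_0$ vanishes for ${\rm Re}\,\theta>0$. Equation (2) and Bessel's equation give $g=1-\Delta\ln I_0=I_1^2/I_0^2$ for class C and $g=1-\Delta\ln K_0=K_1^2/K_0^2$ for class D. This completes the proof of Eq. (7).

## IV. Conclusion

We have obtained the DOS of a thick wire in closed form, at all $\varepsilon\tau$, for the seven nonstandard symmetry classes. The asymptotes that follow from Eqs. (5) and (6), and from the expansions of the Bessel functions, are collected in Table II, where $E=\varepsilon\tau$.

At low energy, all the leading laws of Ref. [1] are recovered with their prefactors. This is a sensitive check, because in class CII with even $N$ the result emerges only after the terms of order $\theta^6L^4$ and $\theta^6L^3$ cancel. In the critical cases we also obtain the scale inside the logarithm:

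$$\frac{\nu}{\nu_0}\simeq\frac{\pi|\ln cE|}{E\,(\ln^2cE+\pi^2/4)^2},\qquad E\ll1.\tag{30}$$

At high energy, perturbation theory terminates after one loop in the five classes described by $\eta$. In class AIII the corrections vanish to all orders, which extends the three-loop result of Ref. [5]. What remains is an oscillating term that depends on the parity of $N$:

$$\frac{\nu}{\nu_0}=1-(-1)^N\sqrt{\frac2\pi}\,E^{-1/4}e^{-\sqrt{8E}}\Big[\cos\Big(\sqrt{8E}+\frac\pi8\Big)+O(E^{-1/2})\Big].\tag{31}$$

The critical points of different classes are known to share their leading singularity [4]. Table I shows that in thick wires some of the relations between classes hold at every energy. The function $\nu/\nu_0$ of a BDI wire with odd $N$ is identical to that of a DIII wire. The mean of the CI and DIII functions at $E$ equals the AIII function for odd $N$ at $2E$.

**Table II.** Asymptotes of $\nu/\nu_0$ in the thick-wire limit.

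| class | $E\ll1$ | $E\gg1$ |
|---|---|---|
| AIII, $N$ even | $\pi E\ln(1/E)$ | Eq. (31) |
| AIII, $N$ odd | Eq. (30), $c=e^{2\gamma_E}/4$ | Eq. (31) |
| BDI, $N$ even | $\ln(1/E)$ | $1+1/(4\sqrt E)+O(e^{-4\sqrt E})$ |
| BDI, $N$ odd; DIII | Eq. (30), $c=e^{2\gamma_E}/2$ | $1+1/(4\sqrt E)+O(e^{-4\sqrt E})$ |
| CII, $N$ even | $(\pi/3)E^3\ln(1/E)$ | $1-1/(4\sqrt E)+O(e^{-2\sqrt E})$ |
| CII, $N$ odd | Eq. (30), $c=e^{2\gamma_E-1}/2$ | $1-1/(4\sqrt E)+O(e^{-2\sqrt E})$ |
| CI | $\pi E/2$ | $1-1/(4\sqrt E)+O(e^{-4\sqrt E})$ |
| C | $E^2$ | $1-1/\sqrt{8E}+O(E^{-3/2})$ |
| D | Eq. (30), $c=e^{2\gamma_E}$ | $1+1/\sqrt{8E}+O(E^{-3/2})$ |
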